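\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lop}{\mathbf{Lop}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Th}{\mathfrak{Th}_{\Sigma}^{\mathbb T}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cov}{\mathrel{\triangleleft}}

\title{The range of the duality between\\ quotient theories and subtoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caramello's duality identifies the closed quotients of a geometric theory with the subtoposes of its classifying topos, and implies that they form a frame. We determine the exact range of this duality. A complete lattice $L$ is a lattice of quotients if and only if it is a frame having a subframe $F$ of complemented elements such that each fibre of the interior map $L\to F$ has a greatest element. The same condition characterizes the complete lattices of local operators on elementary toposes. We also treat theories with enough models, complete theories and finite lattices.
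\end{abstract}

\tableofcontents

\section{Introduction}

The main theorem of Caramello's paper \cite{LT} is a duality between the closed quotients of a geometric theory $\mathbb T$ and the subtoposes of its classifying topos. It follows that the quotients form a frame $\Th$. The theorem leaves open which lattices occur on the two sides of the duality. This is the analogue, for geometric logic, of the problem of Birkhoff and Mal'cev on lattices of equational and quasi-equational theories (cf.\ \cite{ADK}).

We solve this problem in full. Theorem \ref{main} extends the duality to an equivalence of four conditions, concerning respectively geometric theories, Grothendieck toposes, elementary toposes and abstract lattices. No hypothesis of finiteness, spatiality or cardinality is needed. The theorem also identifies the possible positions, inside the lattice, of the quotients which negate a sentence. One consequence is that the subtoposes of an elementary topos are dual to the quotients of a geometric theory as soon as they form a complete lattice. Another is that, although many frames are not lattices of theories, every frame is a principal ideal in one.

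The Heyting algebra of local operators on a topos, with its open, closed and quasi-closed elements, is classical (\cite[A4.5]{El}; see also \cite{BK}), and the necessity of our condition follows quickly from these facts. The duality and the operations on subtoposes were developed further in \cite{TST} and \cite{CL}. The localic case, in which the lattice is the frame of nuclei of a frame and hence zero-dimensional, was studied by Isbell \cite{Is} and Plewe \cite{Pl}. In universal algebra a role similar to that of our interior map is played by the equa-interior operators (cf.\ \cite{ADK,AN}). We know of no earlier characterization for arbitrary toposes.

The substance of the paper is the sufficiency of the condition. Section \ref{site} builds a site from the lattice, and section \ref{class} classifies all its subtoposes. The site has the familiar form of the site of an internal locale (cf.\ \cite{FS}), and condition (O3) below is a pointfree relative of the tree topologies of Arhangel'ski\u{\i} and Franklin \cite{AF}. The last two sections deal with theories having enough models and with applications.

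\section{Preliminary facts}

We work in ZFC. Our terminology is that of \cite{El} and \cite{LT}.

\subsection{Quotients and local operators}

A \emph{quotient} of a geometric theory $\mathbb T$ over $\Sigma$ is a geometric theory over $\Sigma$ which proves the axioms of $\mathbb T$. The deductively closed quotients, ordered by inclusion, form the lattice $\Th$. We call a quotient \emph{sentential} if it is the closure of $\mathbb T\cup\{\phi\vdash_{[]}\bot\}$ for a geometric sentence $\phi$.

We write $\Lop(\mathcal E)$ for the poset of local operators on a topos $\mathcal E$; it is dual to the poset of subtoposes. We shall use the following known facts.

\begin{enumerate}
\item[(F1)] If $\mathcal E$ classifies $\mathbb T$ then $\Th\cong\Lop(\mathcal E)$, and the sentential quotients correspond to the closed local operators \cite[Theorem 3.6 and section 7.2]{LT}. Every Grothendieck topos classifies some geometric theory \cite[D3.1]{El}.

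\item[(F2)] For any elementary topos, $\Lop(\mathcal E)$ is a Heyting algebra whose order and finite meets are pointwise. For a subterminal object $U$, the formulas $c(U)(p)=U\vee p$ and $qc(U)(p)=((p\Rightarrow U)\Rightarrow U)$ define local operators, and the closed operator $c(U)$ is complemented \cite[A4.5]{El}.

\item[(F3)] $\Lop(\Sh(\mathcal C,J))$ is isomorphic to the poset of Grothendieck topologies on $\mathcal C$ containing $J$. Subterminal objects correspond to $J$-ideals of objects of $\mathcal C$. A sieve covers for the closed topology of an ideal $I$ if and only if it becomes $J$-covering when all the arrows with domain in $I$ are added to it \cite[sections 3, 7.1 and 7.2]{LT}.
\end{enumerate}

\subsection{Sentential subframes}\label{sent}

A \emph{subframe} of a frame $L$ is a subset $F$ closed under finite meets and arbitrary joins. The \emph{interior} $a^\circ$ of $a\in L$ is the largest element of $F$ below $a$.

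\begin{definition}
A subframe $F$ of $L$ is \emph{sentential} if
\begin{enumerate}
\item[(S1)] every element of $F$ has a complement in $L$;
\item[(S2)] for every $u\in F$, the set $\{a\in L\mid a^\circ=u\}$ has a greatest element $q(u)$.
\end{enumerate}
\end{definition}

Let $F$ be sentential. Choose a complete Boolean algebra $B$ containing $L$ as a subframe; there always is one \cite[II.2.6]{SS}. Define $c^\circ\in F$ for $c\in B$ in the same way as above. Working in $B$, put
\[
b\sm c=b\wedge\neg c,\qquad [b,c]=(\neg b\vee c)^\circ,\qquad b^\perp=[b,0],\qquad y=\bigwedge_{u\in F}q(u).
\]
Thus $[b,c]$ is the largest $v\in F$ such that $v\wedge b\le c$. It depends only on $b$ and $b\wedge c$, and $[b,-]$ preserves finite meets. A \emph{difference} is an element $v\sm u$ with $u,v\in F$. Differences belong to $L$ by (S1).

\begin{lemma}\label{basic}
Let $u,v\in F$ and $a,a',c_i\in L$.
\begin{enumerate}
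\item[(i)] $a\le q(u)$ if and only if $(a\vee u)^\circ=u$. In particular, $v\le q(u)$ if and only if $v\le u$.
\item[(ii)] If $v\not\le u$ and $v\sm u\le\bigvee_i c_i$, there are an index $i$ and $v'\in F$ such that $v'\le v$, $v'\not\le u$ and $v'\sm u\le c_i$.
\item[(iii)] If $a\wedge y\le a'$ and every difference below $a$ is below $a'$, then $a\le a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from (S2), since $u\le q(u)$.

(ii) By (i) we have $v\sm u\not\le q(u)$, so $c_i\wedge v\not\le q(u)$ for some $i$. Then $v''=((c_i\wedge v)\vee u)^\circ$ is below $v\vee u$ and not below $u$. Take $v'=v\wedge v''$.

(iii) Given $u\in F$, let $v=(a\vee u)^\circ$. The interior of $(a\sm v)\vee u$ is below $v$, hence below $((a\sm v)\vee u)\wedge v=u$. So $a\sm v\le q(u)$, and $a\le(v\sm u)\vee q(u)$. As $v\sm u$ is a difference below $a$, we get $a\sm a'\le q(u)$. This holds for all $u$, so $a\sm a'\le a\wedge y\le a'$ and $a\sm a'=0$.
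\end{proof}

\section{The representation theorem}

We can now state the main result.

\begin{theorem}\label{main}
Let $L$ be a complete lattice and $F$ a subset of $L$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] For some geometric theory $\mathbb T$ there is an isomorphism $L\cong\Th$ which carries $F$ onto the set of sentential quotients.
\item[(ii)] For some Grothendieck topos $\mathcal E$ there is an isomorphism $L\cong\Lop(\mathcal E)$ which carries $F$ onto the set of closed local operators.
\item[(iii)] The same holds for some elementary topos $\mathcal E$.
\item[(iv)] $L$ is a frame and $F$ is a sentential subframe of $L$.
\end{enumerate}
In particular, the lattices of quotients of geometric theories are, up to isomorphism, exactly the frames which have a sentential subframe.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is Caramello's duality (F1), and (ii) trivially implies (iii).

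Assume (iii). By (F2), $L$ is a complete Heyting algebra and (S1) holds. The map $U\mapsto c(U)$ is an order-embedding which preserves finite meets, and $c(U)\le j$ if and only if $U\le j(\bot)$. Hence $c(j(\bot))$ is the largest closed operator below $j$. It follows that $F$ is closed under joins and that $j^\circ=c(j(\bot))$. If $j(\bot)=U$ then, in the internal language,
\[
j(p)\wedge(p\Rightarrow U)\le j(p\wedge(p\Rightarrow U))\le j(U)=U,
\]
so $j\le qc(U)$. Since $qc(U)(\bot)=U$, this proves (S2), and hence (iv).

That (iv) implies (ii) is Theorem \ref{classthm} below, together with (F3).
\end{proof}

\section{The site of a sentential subframe}\label{site}

In this section and the next, $L$, $F$, $B$ and $y$ are as in section \ref{sent}.

The following picture may help, although no proof depends on it. We glue together copies of the Boolean locale $y$ and of the locale $F$, indexed by words. The children of a word lie in its closure and converge to it. As a result, a subtopos which omits part of a Boolean copy must omit everything lying over a neighbourhood of that part in $L$. This makes the subtoposes depend on an element of $L$ rather than of $B$. Further objects of the site, indexed by trees, force a subtopos to treat all copies of the same kind alike.

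\subsection{Words, trees and states}

We use two kinds of \emph{letters} $\gamma$. Each has two attributes, $b_\gamma\le y$ and $u_\gamma\in F$.
\begin{itemize}
\item An \emph{inner letter} is a pair $(b,n)$ with $b\le y$ and $n\in\mathbb N$. We put $b_\gamma=b$ and $u_\gamma=b^\perp$.
\item An \emph{outer letter} is a triple $(b,u,n)$ with $b\le y$, $u\in F$, $b\vee b^\perp\le u$ and $n\in\mathbb N$. We put $b_\gamma=b$ and $u_\gamma=u$.
\end{itemize}
In both cases $b_\gamma^\perp\le u_\gamma$. The index $n$ only serves to provide infinitely many copies of each letter. `Almost all' will mean `all but finitely many'.

A \emph{word} is a finite sequence of letters which are all inner, except possibly the last. It is a \emph{leaf} if it ends with an outer letter, and a \emph{node} otherwise. The empty word $\varepsilon$ is a node. A \emph{position} is either a word or an extra symbol $*$. For an inner letter $\alpha$, define a map $h_\alpha$ on positions by $h_\alpha(\alpha\omega)=\omega$, and $h_\alpha(p)=*$ if $p$ is not a word beginning with $\alpha$.

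A \emph{tree} is a finite non-empty tree whose edges are oriented and labelled by inner letters. We take vertices from a fixed infinite set, so that trees form a set. An \emph{embedding} $f:s\to t$ is an injection on vertices which preserves labelled oriented edges. The tree with one vertex is denoted by $\bullet$.

\begin{definition}
A \emph{state} on a tree $t$ is a map $\zeta$ from vertices to positions such that
\begin{enumerate}
\item[(a)] $\zeta(x')=h_\alpha(\zeta(x))$ for each edge $x\xrightarrow{\alpha}x'$;
\item[(b)] the \emph{support} of $\zeta$, that is the set of vertices carrying nodes, is connected or empty.
\end{enumerate}
The \emph{kind} of $\zeta$ is \emph{inner} if the support is non-empty, and \emph{outer} otherwise.
\end{definition}

The states on $\bullet$ are the positions. An intersection of subtrees is connected or empty, so a state $\zeta$ on $t$ restricts along $f:s\to t$ to a state $\zeta f$ on $s$. Along an edge $x\xrightarrow{\alpha}x'$, either $\zeta(x')=*$ or $\zeta(x)=\alpha\zeta(x')$. In the latter case the two words are both nodes or both leaves.

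A \emph{block} of an inner state is a connected component of the set of vertices carrying non-empty nodes. A \emph{block} of an outer state is a connected component of the set of vertices carrying leaves. All the words in a block end with the same letter, the \emph{letter of the block}. We define three operations on a state $\zeta$.
\begin{itemize}
\item $\zeta^*$ is obtained by replacing every node by $*$.
\item For a block $D$, the \emph{parent} $\zeta^D$ is obtained by deleting the last letter at each vertex of $D$ and replacing the nodes outside $D$ by $*$.
\item Let $\zeta$ be inner and let $\gamma$ be a letter which labels no edge of $t$. The \emph{child} $\zeta\gamma$ is obtained by appending $\gamma$ at each vertex of the support.
\end{itemize}

\begin{lemma}\label{states}
\begin{enumerate}
\item[(i)] $\zeta^*$ is an outer state, and $\zeta^D$ is an inner state with support $D$.
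\item[(ii)] $\zeta\gamma$ is a state of the same kind as $\gamma$. The support $S$ of $\zeta$ is a block of $\zeta\gamma$, and $(\zeta\gamma)^S=\zeta$.
\item[(iii)] If $\gamma$ is inner then $S$ is the only block of $\zeta\gamma$, and $(\zeta\gamma)^*=\zeta^*$. If $\gamma$ is outer, the other blocks of $\zeta\gamma$ are the components of the set where $\zeta$ carries leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an edge $x\xrightarrow{\alpha}x'$. If $\zeta(x)$ is a node then $\zeta(x')$ is a node or $*$, and otherwise $\zeta(x')$ is not a node. This gives (a) for $\zeta^*$. It also gives (a) for $\zeta^D$ when both ends are outside $D$, and the case of both ends in $D$ is clear. If $x'\in D$ then $x\in D$. Finally, let $x\in D$ and $x'\notin D$. Then $\zeta(x')$ is $*$ or $\varepsilon$, so $\zeta^D(x')=*$. Also $\zeta^D(x)$ does not begin with $\alpha$, since otherwise $x'$ would be in $D$. This proves (i).

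Appending $\gamma$ could violate (a) only if $\zeta(x)=\varepsilon$ and $\gamma=\alpha$, which is excluded. Every vertex outside $S$ which is adjacent to $S$ carries $*$. Parts (ii) and (iii) follow.
\end{proof}

\subsection{The frames of opens}

Put $1_\zeta=y$ for an inner state and $1_\zeta=1$ for an outer state. For $c\in L$, put $c|_\gamma=c\wedge y$ if $\gamma$ is inner and $c|_\gamma=(c\vee u_\gamma)^\circ$ if $\gamma$ is outer. The map $c\mapsto c|_\gamma$ preserves binary meets.

A \emph{family} on $t$ is a collection $U=(U_\zeta)$ indexed by the states on $t$, with $U_\zeta\le y$ for $\zeta$ inner and $U_\zeta\in F$ for $\zeta$ outer. Families form a frame under the coordinatewise order. For $\zeta$ inner, we call $b\le y$ \emph{good for $(U,\zeta)$} if there is $c\in L$, a \emph{witness}, such that $b\le c$ and
\[
c|_\gamma\le U_{\zeta\gamma}\vee u_\gamma\quad\text{for almost all letters $\gamma$ with } b_\gamma\le b.
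\]
Anything below a good element is good, with the same witness.

\begin{definition}
A family $U$ is \emph{open} if, for every state $\zeta$:
\begin{enumerate}
\item[(O1)] $U_\zeta\le U_{\zeta^*}$;
\item[(O2)] $U_\zeta\le u_\gamma\vee[b_\gamma,U_{\zeta^D}]$ for each block $D$ of $\zeta$, where $\gamma$ is the letter of $D$;
\item[(O3)] if $\zeta$ is inner, $U_\zeta$ is below the join of the elements good for $(U,\zeta)$.
\end{enumerate}
\end{definition}

The right-hand sides of these conditions are monotone in $U$, so joins of opens are open. Binary meets of opens are open too; for (O3), take meets of good elements and of their witnesses. For $v\in F$, the \emph{constant} family $\underline v=(v\wedge1_\zeta)_\zeta$ is open, because $v\le[b_\gamma,v\wedge y]$ and $v\wedge y$ is good with witness $v$. So the opens form a subframe $H_t$ of the frame of families.

For an embedding $f:s\to t$, and for $V\in H_s$ and $U\in H_t$, put
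\[
(f^*V)_\zeta=V_{\zeta f}\wedge1_\zeta,\qquad
(\exists_fU)_\xi=\bigvee\{U_\zeta\mid \zeta f=\xi,\ \zeta\text{ of the same kind as }\xi\}.
\]

\begin{lemma}\label{maps}
\begin{enumerate}
\item[(i)] $f^*:H_s\to H_t$ is a frame homomorphism, functorial in $f$.
\item[(ii)] $\exists_f:H_t\to H_s$ is left adjoint to $f^*$, and $\exists_f(U\wedge f^*V)=\exists_fU\wedge V$.
\item[(iii)] Given $f:s\to t$ and $g:s\to t'$, let $t''$ be the tree obtained by gluing $t$ and $t'$ along $s$, with embeddings $g':t\to t''$ and $f':t'\to t''$. Then $f^*\exists_gV\le\exists_{g'}f'^*V$ for all $V\in H_{t'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $s$ as a subtree of $t$. Let $\zeta$ be a state on $t$ and $\xi=\zeta f$. We have $\zeta^*f=\xi^*$. If a block $D$ of $\zeta$ meets $s$, then $D\cap s$ is a block of $\xi$ with the same letter, and $\zeta^Df=\xi^{D\cap s}$. If $D$ does not meet $s$, then $\zeta^Df=\xi^*$. If $\zeta$ is inner then, for almost all $\gamma$, the state $(\zeta\gamma)f$ is $\xi\gamma$ when $\xi$ is inner, and $\xi$ when $\xi$ is outer.

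(i) By these remarks $f^*V$ inherits (O1)--(O3) from $V$, except in two cases. For (O2) with $D$ disjoint from $s$, use $V_\xi\le V_{\xi^*}\le[b_\gamma,V_{\xi^*}\wedge y]$. For (O3) with $\xi$ outer, note that $V_\xi\wedge y$ is good with witness $V_\xi$. The other assertions are checked coordinatewise.

(ii) Suppose that $\zeta$ and $\xi$ have the same kind. Then every block of $\xi$ has the form $D\cap s$. Moreover $\zeta^*$, $\zeta^D$ and almost all $\zeta\gamma$ restrict to $\xi^*$, $\xi^{D\cap s}$ and $\xi\gamma$ without change of kind. Hence $\exists_fU$ is open.

Clearly $U\le f^*V$ implies $\exists_fU\le V$. Conversely, let $\exists_fU\le V$. Then $U_\zeta\le V_\xi$ if $\zeta$ and $\xi$ have the same kind. Otherwise $\zeta^*$ is an outer state restricting to the outer state $\xi$, and $U_\zeta\le U_{\zeta^*}\le V_\xi$. So $U\le f^*V$. The last identity holds coordinatewise.

(iii) Let $\zeta'$ be a state on $t'$ which restricts to $\xi$ and has the same kind as $\xi$. Either $\zeta'$ has empty support, or the supports of $\zeta$ and $\zeta'$ meet in $s$. In both cases $\zeta\cup\zeta'$ is a state on $t''$ of the same kind as $\zeta$. Therefore $V_{\zeta'}\wedge1_\zeta\le(\exists_{g'}f'^*V)_\zeta$. Now take the join over $\zeta'$.
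\end{proof}

\subsection{The topologies $J_a$}

Let $\mathcal C$ be the small category whose objects are the pairs $(t,U)$ with $U\in H_t$. An arrow $(t,U)\to(s,V)$ is an embedding $f:s\to t$ such that $U\le f^*V$. For a sieve $R$ on $(s,V)$, let
\[
|R|=\bigvee\{\exists_fU\mid f:(t,U)\to(s,V)\text{ in }R\}\le V.
\]
For $a\in L$, write $V\le_aU$ if $V_\zeta\le U_\zeta\vee a$ for all $\zeta$. This is a preorder, and the defining formulas show that $f^*$ and $\exists_f$ preserve it. We declare $R$ to be \emph{$J_a$-covering} if $V\le_a|R|$.

\begin{proposition}\label{Ja}
Each $J_a$ is a Grothendieck topology on $\mathcal C$, and $J_a\subseteq J_{a'}$ if and only if $a\le a'$.
\end{proposition}

\begin{proof}
Maximal sieves cover. Let $R$ be a sieve on $(s,V)$, let $f:(t,U)\to(s,V)$ be an arrow, and denote the pullback sieve by $f^{-1}R$. If $g:(t',V')\to(s,V)$ is in $R$ then, in the notation of Lemma \ref{maps}(iii), the arrow
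\[
g':(t'',g'^*U\wedge f'^*V')\to(t,U)
\]
is in $f^{-1}R$. So Lemma \ref{maps} gives $|f^{-1}R|\ge U\wedge f^*|R|$, which proves stability.

Suppose that $R$ covers and that $f^{-1}R'$ covers for each $f:(t,U)\to(s,V)$ in $R$. Then $\exists_fU\le_a\exists_f|f^{-1}R'|\le|R'|$. Hence $V\le_a|R|\le_a|R'|$, which proves transitivity.

If $a\le a'$ then clearly $J_a\subseteq J_{a'}$. Conversely, let $J_a\subseteq J_{a'}$. By considering the sieve generated by $(t,V\wedge U)\to(t,V)$, we see that $V\le_aU$ implies $V\le_{a'}U$. Applied to constant families on $\bullet$, this shows that every difference below $a$ is below $a'$.

Next we define two families $U$ and $V$ on $\bullet$, with $U_*=V_*=1$. Let $U$ be $0$ at nodes and $u_\gamma$ at a leaf ending with $\gamma$. Let $V_\varepsilon=a\wedge y$. At a non-empty word $\gamma_1\cdots\gamma_m$, let $V$ be $a|_{\gamma_m}$ if $b_{\gamma_i}\le a$ for all $i$, and $0$ otherwise. Then $U$ is open. So is $V$: we have $[b_\gamma,a\wedge y]=1$ when $b_\gamma\le a$, and $a$ is a witness for (O3). Since $V\le_aU$, we get $a\wedge y=V_\varepsilon\le a'$. Lemma \ref{basic}(iii) now gives $a\le a'$.
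\end{proof}

\section{The subtoposes of $\Sh(\mathcal C,J_0)$}\label{class}

This section is devoted to the proof of the following result.

\begin{theorem}\label{classthm}
The map $a\mapsto J_a$ is an isomorphism from $L$ onto the lattice of Grothendieck topologies on $\mathcal C$ which contain $J_0$. It carries $F$ onto the set of topologies of closed subtoposes of $\Sh(\mathcal C,J_0)$.
\end{theorem}

\subsection{Isolated pieces}

Fix a tree $t$. A \emph{piece} is a pair $(\zeta,d)$ consisting of a state and an element $0\ne d\le1_\zeta$ of $B$. An open $U$ \emph{misses} it if $d\wedge U_\zeta=0$.

\begin{definition}
The piece $(\zeta,d)$ is \emph{isolated outside $U$} if $U$ misses it and there is an open $O$, with $d\le O_\zeta$, such that $O\wedge U'\le U$ for every open $U'$ which misses it.
\end{definition}

Informally, the piece is dense in a relatively open part of the complement of $U$.

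\begin{lemma}\label{outer}
Let $\zeta$ be outer, $U$ open, and $v_0\in F$ with $v_0\not\le U_\zeta$. Suppose that $v_0\le u_\gamma\vee[b_\gamma,U_{\zeta^D}]$ for each block $D$ of $\zeta$, with letter $\gamma$. Then $(\zeta,v_0\sm U_\zeta)$ is isolated outside $U$.
\end{lemma}

\begin{proof}
Let $O$ be obtained from $U$ by replacing $U_\zeta$ with $U_\zeta\vee v_0$. The only condition to be checked is (O2) at $\zeta$, and this is the hypothesis. If $U'$ misses the piece then $v_0\wedge U'_\zeta\le U_\zeta$, so $O\wedge U'\le U$.
\end{proof}

If a vertex $x$ carries in $\zeta$ a leaf ending with $\gamma$, write $u_x=u_\gamma$. The piece $(\zeta,d)$ is \emph{decided} if each such $x$ is either \emph{passive}, meaning $d\le u_x$, or \emph{active}, meaning $d\wedge u_x=0$. Every piece splits into finitely many decided pieces. The \emph{rank} of a decided piece is its number of active vertices. We attach to it the elements
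\[
v=\bigwedge_{x\text{ passive}}u_x,\qquad w=\bigvee_{x\text{ active}}u_x
\]
of $F$, so that $d\le v\sm w$.

Let $(\zeta,d)$ be decided, with $\zeta$ inner. A \emph{descendant} of $(\zeta,d)$ is an iterated child $\eta=\zeta\gamma_1\cdots\gamma_m$, $m\ge1$, such that $b_{\gamma_1}\le d$ and $b_{\gamma_{i+1}}\wedge u_{\gamma_i}=0$ for $i<m$. Put $u(\eta)=u_{\gamma_m}$. As $b_\gamma^\perp\le u_\gamma$ for every letter, we have
\begin{equation}\label{chain}
w\le d^\perp\le u_{\gamma_1}\le\dots\le u_{\gamma_m}=u(\eta).
\end{equation}

\begin{lemma}\label{inner}
Let $(\zeta,d)$ be decided, with $\zeta$ inner. Let $U$ and $V$ be opens with $d\le V_\zeta\sm U_\zeta$ and $V\le\underline v$. Suppose that
\begin{enumerate}
\item[(a)] $V_\eta\le U_\eta$ whenever $\eta$ is $\zeta^*$ or a parent of $\zeta$;
\item[(b)] $V_\eta\wedge u(\eta)\le U_\eta$ for each outer descendant $\eta$;
\item[(c)] $V_{\eta^D}\wedge w\le U_{\eta^D}$ for each outer descendant $\eta$ and each block $D$ of $\eta$ consisting of active vertices of $(\zeta,d)$.
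\end{enumerate}
Then $(\zeta,d)$ is isolated outside $U$.
\end{lemma}

\begin{proof}
Define a family $N$ by $N_\zeta=d$, $N_\eta=y\sm u(\eta)$ for inner descendants, $N_\eta=1$ for outer descendants, and $N_\eta=0$ elsewhere. If $\eta$ is $\zeta$ or an inner descendant, then a child $\eta\gamma$ is a descendant exactly when $b_\gamma\le N_\eta$.

Let $O=U\vee(V\wedge N)$. Since $U$ is open, to prove that $O$ is open it suffices to show that $V_\eta\wedge N_\eta$ is below the right-hand sides of (O1)--(O3) for $O$, when $\eta$ is $\zeta$ or a descendant.

\emph{Condition (O1).} This is trivial for outer $\eta$. For inner $\eta$ we have $\eta^*=\zeta^*$, and $V_\eta\le V_{\zeta^*}\le U_{\zeta^*}$ by (a).

\emph{Condition (O2).} At $\zeta$ it follows from (a) and the openness of $V$. Let $\eta=\eta'\gamma$ be a descendant; its blocks are given by Lemma \ref{states}. For the block $S$, the support of $\zeta$, the parent is $\eta'$ and $b_\gamma\le N_{\eta'}$. So
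\[
V_\eta\le u_\gamma\vee[b_\gamma,V_{\eta'}]\le u_\gamma\vee[b_\gamma,O_{\eta'}].
\]
Any other block $D$ has an outer letter $\delta$, and its vertices are all passive or all active. If they are passive then $V_\eta\le v\le u_\delta$. If they are active then $b_\delta\le u_\delta\le w$, so $[b_\delta,V_{\eta^D}]\le[b_\delta,U_{\eta^D}]$ by (c), and we use (O2) for $V$.

\emph{Condition (O3).} Let $\eta$ be inner, and let $b$ be good for $(V,\eta)$ with witness $c$. For almost all $\gamma$ with $b_\gamma\le b\wedge N_\eta$ we have
\[
c|_\gamma\le V_{\eta\gamma}\vee u_\gamma\qquad\text{and}\qquad c|_\gamma\le1_{\eta\gamma}\le N_{\eta\gamma}\vee u_\gamma.
\]
So $b\wedge N_\eta$ is good for $(O,\eta)$. These elements have a join above $V_\eta\wedge N_\eta$.

Thus $O$ is open, and $d\le O_\zeta$. Let $U'$ be an open missing $(\zeta,d)$. We show by induction that $U'_\eta\le u(\eta)$ for each descendant $\eta=\eta'\gamma$. We have $U'_{\eta'}\wedge N_{\eta'}=0$, by assumption if $\eta'=\zeta$ and by the inductive hypothesis otherwise. As $b_\gamma\le N_{\eta'}$, condition (O2) gives $U'_\eta\le u_\gamma\vee b_\gamma^\perp=u(\eta)$.

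Therefore $U'\wedge N$ vanishes at all inner states. At outer descendants, $V_\eta\wedge U'_\eta\le U_\eta$ by (b). So $O\wedge U'\le U$.
\end{proof}

\begin{proposition}\label{enough}
Let $U,V\in H_t$ with $V\not\le U$. Then one of the following holds.
\begin{enumerate}
\item[(i)] There are an inner state $\zeta$ and $0\ne d\le V_\zeta\sm U_\zeta$ such that $(\zeta,d')$ is isolated outside $U$ whenever $0\ne d'\le d$.
\item[(ii)] There are an outer state $\zeta$ and $v_0\in F$, with $v_0\le V_\zeta$ and $v_0\not\le U_\zeta$, such that $(\zeta,v'\sm U_\zeta)$ is isolated outside $U$ whenever $v'\in F$, $v'\le v_0$ and $v'\not\le U_\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the decided pieces $(\zeta,d)$ with $d\le V_\zeta\sm U_\zeta$, consider those of least rank $r$. Choose one with $\zeta$ outer if possible. If this is not possible, choose one for which the total length of the words in $\zeta$ is least.

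Replace $V$ by $V\wedge\underline v$, which preserves these minimality properties. Now a passive vertex of $(\zeta,d)$ remains passive in every decided piece $(\eta,e)$ with $e\le V_\eta$, as long as it carries the same leaf in $\eta$.

Suppose that $\zeta$ is outer, and put $v_0=V_\zeta$. Let $D$ be a block with letter $\gamma$. If its vertices are passive then $v_0\le u_\gamma$. If they are active, every decided piece $(\zeta^D,e)$ with $e\le V_{\zeta^D}$ has rank less than $r$, because the leaves on $D$ have disappeared. So $V_{\zeta^D}\le U_{\zeta^D}$, and (O2) for $V$ gives $v_0\le u_\gamma\vee[b_\gamma,U_{\zeta^D}]$. Lemma \ref{outer} yields (ii).

Suppose that $\zeta$ is inner. We verify the hypotheses of Lemma \ref{inner}.
\begin{enumerate}
\item[(a)] The state $\zeta^*$ and the parents of $\zeta$ have the same leaves as $\zeta$, so their decided pieces below $V$ have rank at most $r$. The first is outer, and the others have smaller total length than $\zeta$.
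\item[(b)] An outer descendant $\eta$ has the leaves of $\zeta$, together with new leaves on the support of $\zeta$. The new ones are passive in any decided piece below $V_\eta\wedge u(\eta)$. So such a piece is outer and has rank at most $r$.
\item[(c)] In a decided piece below $V_{\eta^D}\wedge w$, the new leaves are passive by (\ref{chain}), and the active leaves on $D$ have disappeared. So its rank is less than $r$.
\end{enumerate}
In each case the choice of $(\zeta,d)$ forces the required inequality. The same argument applies to any non-zero $d'\le d$, which gives (i).
\end{proof}

\subsection{The parts omitted by a topology}

Fix a Grothendieck topology $J\supseteq J_0$ on $\mathcal C$. For $U,V\in H_t$, write $V\cov U$ if the arrow $(t,V\wedge U)\to(t,V)$ given by the identity of $t$ generates a $J$-covering sieve.

\begin{lemma}\label{cover}
\begin{enumerate}
\item[(i)] A sieve $R$ on $(t,V)$ is $J$-covering if and only if $V\cov|R|$.
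\item[(ii)] If $V\cov U$ and $V'_\zeta\sm U'_\zeta\le V_\zeta\sm U_\zeta$ for all $\zeta$, then $V'\cov U'$.
\item[(iii)] For each open $U$ there is an open $\overline U\ge U$ such that $V\cov U$, $V\cov\overline U$ and $V\le\overline U$ are equivalent.
\item[(iv)] $V\cov U$ implies $f^*V\cov f^*U$, and $V\cov f^*U$ implies $\exists_fV\cov U$.
\item[(v)] If $(\zeta,d)$ is isolated outside $U$, and $d\le V'_\zeta\sm U'_\zeta$ for some $V'\cov U'$, then $d\le\overline U_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The arrows of $R$ factor through $(t,|R|)$, and they cover it for $J_0$.

(ii) The open $V'$ is $J_0$-covered by $V'\wedge U'$ and $V'\wedge V$. By stability, the latter is $J$-covered by $V'\wedge V\wedge U$, which is below $U'$.

(iii) Let $\overline U$ be the join of all $V$ with $V\cov U$. These cover $\overline U$ for $J_0$, so $\overline U\cov U$. The equivalences follow by stability and transitivity.

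(iv) The first assertion is stability. For the second, $f:(t,V)\to(s,\exists_fV)$ generates a $J_0$-covering sieve. So its composite with $(t,V\wedge f^*U)\to(t,V)$ generates a $J$-covering sieve. This composite factors through $(s,\exists_fV\wedge U)$.

(v) Let $O$ be an open witnessing the isolation. Since $U'$ misses $(\zeta,d)$, we have $O\wedge U'\le U$. Hence $O\wedge V'\cov U$ by (ii), and $d\le(O\wedge V')_\zeta\le\overline U_\zeta$.
\end{proof}

For a state $\zeta$ on $t$, define
\[
k_\zeta=\bigvee\{V_\zeta\sm U_\zeta\mid U,V\in H_t,\ V\cov U\}.
\]

\begin{proposition}\label{uniform}
There are $k\le y$ and $\kappa\in L$ such that, on every tree, $k_\zeta=k$ for all inner states and $k_\zeta=\kappa$ for all outer states. Moreover $\kappa\wedge y\le k$.
\end{proposition}

\begin{proof}
Let $x$ be a vertex of $t$ and $f:\bullet\to t$ the corresponding embedding. Lemma \ref{cover}(iv) gives
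\begin{equation}\label{pull}
k_{\zeta(x)}\wedge1_\zeta\le k_\zeta.
\end{equation}
We claim that $k_\zeta=k_{\zeta(x)}$ when the position $\zeta(x)$ has the same kind as $\zeta$.

Let $V\cov U$, and split $V_\zeta\sm U_\zeta$ into its non-zero meets with the Boolean combinations of the elements $u_{x'}$ attached to the leaves of $\zeta$. This gives decided pieces $(\zeta,d)$ with $d=(V_\zeta\wedge v)\sm(U_\zeta\vee w)$. It suffices to find, for each of them, an open $W\in H_\bullet$ such that $(\zeta,d)$ is isolated outside $f^*W$. For then $O=\overline{f^*W}$ satisfies $d\le O_\zeta$ and $\exists_fO\cov W$, by Lemma \ref{cover}, whence
\[
d\le(\exists_fO)_{\zeta(x)}\sm W_{\zeta(x)}\le k_{\zeta(x)}.
\]

If $\zeta$ is outer, put $v_0=V_\zeta\wedge v$ and $w_0=U_\zeta\vee w$, and take $W=\underline{w_0}$. For a passive block with letter $\gamma$ we have $v_0\le u_\gamma$. For an active one we have $b_\gamma\le u_\gamma\le w_0$, so $[b_\gamma,w_0\wedge y]=1$. Thus Lemma \ref{outer} applies to $f^*W=\underline{w_0}$.

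If $\zeta$ is inner, take $W=W_1\vee W_2\vee\underline{d^\perp}$, where:
\begin{itemize}
\item $W_1$ is $0$ at the words having $\zeta(x)$ as an initial segment, and $1_p$ at every other position $p$;
\item $W_2$ is $u_\gamma$ at each leaf ending with $\gamma$, and $0$ elsewhere.
\end{itemize}
Both are open. For (O3), note that a node at which $W_1$ is non-zero has at most one child at which $W_1$ is not maximal. The open $f^*W$ misses $(\zeta,d)$. We apply Lemma \ref{inner} to the opens $f^*W$ and $\underline v$. If $\eta$ is $\zeta^*$ or a parent of $\zeta$, then $\eta(x)$ is $*$ or a word shorter than $\zeta(x)$, so $W_1$ gives (a). Next, $W_2$ gives (b). Finally $\underline{d^\perp}$ gives (c), since $w\le d^\perp$. This proves the claim.

Now consider a tree with a single edge, labelled $\alpha$. For each position $p$, the pair $(p,h_\alpha(p))$ is a state on it. Taking $p=\alpha\omega$ with $\omega$ a node, the claim gives $k_{\alpha\omega}=k_\omega$. So all nodes have the same value $k=k_\varepsilon$. Taking for $p$ a leaf, and $\alpha$ different from its first letter, we get $k_p=k_*$. Put $\kappa=k_*$, which is a join of differences and hence lies in $L$. By the claim, these are the values at all states. Finally, (\ref{pull}) for the state $(\varepsilon,*)$ gives $\kappa\wedge y\le k$.
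\end{proof}

\subsection{Proof of Theorem \ref{classthm}}

We keep the notation above. Call $c\in L$ \emph{negligible} if $c\wedge y\le k$ and every difference below $c$ is below $\kappa$. Let $a$ be the join of the negligible elements. We show that $V\cov U$ if and only if $V\le_aU$. By Lemma \ref{cover}(i) this gives $J=J_a$, and then Proposition \ref{Ja} gives the first assertion of the theorem.

\medskip\noindent
\emph{Step 1: $V\cov U$ implies $V\le_aU$.} It suffices to prove that $\kappa\le a$ and $k\le a$. The element $\kappa$ is negligible, by Proposition \ref{uniform}.

For $k=k_\varepsilon$, take $V\cov U$ in $H_\bullet$. By (O3), $V_\varepsilon\sm U_\varepsilon$ is a join of elements $d$ which are good for $(V,\varepsilon)$. Fix one, with witness $c_0$, and put
\[
c=(c_0\wedge q(d^\perp))\sm d^\perp\in L.
\]
Then $d\le c$, since $d\le y\le q(d^\perp)$. So it is enough to show that $c$ is negligible. If $\gamma$ is a letter with $b_\gamma\le d$ then $b_\gamma\wedge U_\varepsilon=0$, so (O2) gives $U_\gamma\le u_\gamma$. For almost all such letters we therefore have
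\begin{equation}\label{child}
c_0|_\gamma\sm u_\gamma\le V_\gamma\sm U_\gamma\le k_\gamma.
\end{equation}
Taking $\gamma=(d,n)$ for a suitable $n$, we obtain $c\wedge y\le k$.

Now let $v\sm u$ be a difference below $c$. Put $u'=[v,u]$, so that $v\sm u'=v\sm u$. Since $v\sm u$ is disjoint from $d^\perp$, we have $d^\perp\le u'$. Let $b=d\wedge u'$. Then $b^\perp\wedge u'\le d^\perp$, and hence
\[
b^\perp\wedge v\le(b^\perp\wedge u')\vee(v\sm u')\le q(d^\perp).
\]
Lemma \ref{basic}(i) gives $b^\perp\wedge v\le d^\perp\le u'$. So $b^\perp\wedge v\le v\wedge u'\le u$, that is $b^\perp\le u'$. Thus $\gamma=(b,u',n)$ is an outer letter with $b_\gamma\le d$, and $v\le(c_0\vee u')^\circ=c_0|_\gamma$. For a suitable $n$, (\ref{child}) gives $v\sm u\le\kappa$, as required.

\medskip\noindent
\emph{Step 2: $V\le_aU$ implies $V\cov U$.} By Lemma \ref{cover}(iii) we may assume that $U=\overline U$. Suppose that $V\not\le U$, and apply Proposition \ref{enough}.

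In case (i) we have $d\le a\wedge y\le k=k_\zeta$. So there are $V'\cov U'$ such that $d'=d\wedge(V'_\zeta\sm U'_\zeta)$ is non-zero. The piece $(\zeta,d')$ is isolated outside $U$, and Lemma \ref{cover}(v) gives $d'\le U_\zeta$. This is a contradiction.

In case (ii) we have $v_0\sm U_\zeta\le a$. By Lemma \ref{basic}(ii) there is $v_1\le v_0$ in $F$ such that $v_1\sm U_\zeta$ is non-zero and lies below a negligible element, hence below $\kappa=k_\zeta$. A second application of that lemma gives $v_2\le v_1$ in $F$ and $V'\cov U'$ such that
\[
0\ne v_2\sm U_\zeta\le V'_\zeta\sm U'_\zeta.
\]
The piece $(\zeta,v_2\sm U_\zeta)$ is isolated outside $U$, and Lemma \ref{cover}(v) again gives a contradiction.

\medskip\noindent
\emph{Step 3: the closed subtoposes.} For $u\in F$, the objects $(t,U)$ with $U\le\underline u$ form a $J_0$-ideal. By (F3), a sieve $R$ on $(t,V)$ covers for its closed topology exactly when $V\le|R|\vee\underline u$. So this topology is $J_u$.

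Conversely, let $I$ be a $J_0$-ideal, and let $U^t$ be the largest open with $(t,U^t)\in I$. For $f:s\to t$ we have $f^*U^s\le U^t$ and $\exists_fU^t\le U^s$, so $U^t=f^*U^s$. Hence $U^t_\zeta=U^\bullet_{\zeta(x)}\wedge1_\zeta$ for every vertex $x$. Given a word $p$, choose an inner letter $\alpha$ with which $p$ does not begin, and apply this to the state $(p,*)$ on the edge labelled $\alpha$. We get $U^\bullet_p=U^\bullet_*\wedge1_p$. So every $U^t$ is the constant family with value $U^\bullet_*$, and $I$ has the form above.

This completes the proof of Theorem \ref{classthm}, and with it that of Theorem \ref{main}.\qed

\section{Theories with enough models}

A geometric theory has \emph{enough models} if it proves every geometric sequent which holds in all its models in $\Set$. This is equivalent to its classifying topos having enough points (cf.\ \cite[section 11]{LT}). The representation theorem restricts to this setting in the expected way.

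\begin{theorem}
A complete lattice is isomorphic to $\Th$, for a theory $\mathbb T$ all of whose quotients have enough models, if and only if it is a spatial frame with a sentential subframe.
\end{theorem}

\begin{proof}
For such a $\mathbb T$, every closed quotient is an intersection of theories $Th(M)$ of $\mathbb T$-models in $\Set$. Each $Th(M)$ is a prime element of $\Th$. Indeed, it is not the top element, and if two sequents $\phi_i\vdash\psi_i$ in disjoint contexts fail in $M$ then so does their common consequence $\phi_1\wedge\phi_2\vdash\psi_1\vee\psi_2$. So $\Th$ is spatial, and it has a sentential subframe by Theorem \ref{main}.

Conversely, let $L$ be the topology of a space, and take for $B$ the power set of that space. By Theorem \ref{classthm} it suffices to show that each $\Sh(\mathcal C,J_a)$ has enough points. So let $R$ be a sieve on $(s,V)$ which is not $J_a$-covering. We must find a flat $J_a$-continuous functor $\mathcal C\to\Set$ which does not send $R$ to a jointly surjective family. Choose a state $\xi$ and a point $z\in V_\xi$ outside $|R|_\xi\cup a$.

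We enlarge $(s,\xi)$ to an infinite labelled tree $T$ with an assignment $\zeta$ of positions, in $\omega$ stages. At each stage, consider every finite subtree $s'$ already constructed, every embedding $s'\to t$, and every state on $t$ which extends $\zeta|_{s'}$ and has the same kind as it. For each of these, glue a new copy of $t$, with that state, along $s'$. The support stays connected, and it stays empty if $\xi$ is outer. So $\zeta g$ is a state, and $z\in1_{\zeta g}$, for every embedding $g:t\to T$ of a finite tree. Put
\[
M(t,U)=\{g:t\to T\mid z\in U_{\zeta g}\},
\]
with arrows acting by composition.

The functor $M$ is flat. Its category of elements is non-empty. Any two elements come from a common one, because two finite subtrees of $T$ lie in a third. Parallel arrows between elements are equal, because embeddings are injective.

To see that $M$ is $J_a$-continuous, let $R'$ cover $(s',V')$ and let $g\in M(s',V')$. As $z\notin a$, we have $z\in|R'|_{\zeta g}$. So there are $f:(t,U)\to(s',V')$ in $R'$ and a state $\eta$ on $t$, extending $\zeta g$ and of the same kind, with $z\in U_\eta$. By construction $g=g'f$ for some $g':t\to T$ with $\zeta g'=\eta$.

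Finally, the inclusion $s\to T$ belongs to $M(s,V)$. It is not in the image of any $f:(t,U)\to(s,V)$ in $R$, since $U\le f^*|R|$ and $z\notin|R|_\xi$.
\end{proof}

\section{Some applications}

We first record that, at the level of lattices, the duality extends from Grothendieck toposes to every elementary topos for which it could possibly hold.

\begin{corollary}
The lattice of subtoposes of an elementary topos is dual to the lattice of closed quotients of some geometric theory if and only if it is a (small) complete lattice. In that case the duality can be chosen so that the closed subtoposes correspond to the sentential quotients.
\end{corollary}

\begin{proof}
This is the equivalence of (i) and (iii) in Theorem \ref{main}.
\end{proof}

Call a frame \emph{local} if the set of its elements different from $1$ has a greatest member. A geometric theory is \emph{complete} if its classifying topos is two-valued \cite[section 10]{LT}.

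\begin{corollary}\label{complete}
\begin{enumerate}
\item[(i)] The lattices of quotients of complete geometric theories are exactly the local frames.
\item[(ii)] Every frame is isomorphic to the lattice of non-contradictory closed quotients of a complete geometric theory. In particular, it is a principal ideal in a lattice of theories.
\item[(iii)] A non-trivial frame whose only complemented elements are $0$ and $1$ is a lattice of theories if and only if it is local.
\end{enumerate}
\end{corollary}

\begin{proof}
A theory is complete exactly when it has two sentential quotients. In a non-trivial frame, $\{0,1\}$ is sentential exactly when the frame is local. This gives (i) and (iii). For (ii), adjoin a new top element to the frame and apply (i).
\end{proof}

For example, the chain $[0,1]$, the ordinal $\omega+1$ and the topology of the real line are not lattices of theories. Each becomes one when a new top element is adjoined. By (ii), lattices of theories satisfy no identity in finite meets and arbitrary joins beyond those valid in all frames.

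\begin{corollary}
A finite lattice is a lattice of theories if and only if it is a finite product of distributive lattices each having exactly one coatom.
\end{corollary}

\begin{proof}
In a product of local frames, the elements whose coordinates are all $0$ or $1$ form a sentential subframe.

Conversely, let $F$ be sentential in a finite frame $L$. Then $L$ is the product of the principal ideals ${\downarrow}e$, where $e$ ranges over the atoms of the Boolean algebra generated by $F$. Such an atom equals $v\sm u$, where $v$ is the least element of $F$ above $e$ and $u=e^\perp$. By Lemma \ref{basic}(i), $e\not\le q(u)$. If $c\le e$ and $c\not\le q(u)$, then $(c\vee u)^\circ$ is not below $u$. It is therefore above $e$, and $c=e$. So $e\wedge q(u)$ is the greatest element strictly below $e$.
\end{proof}

Thus the five-element lattice obtained by adding a new bottom to the four-element Boolean algebra is a smallest frame which is not a lattice of theories.

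\begin{remark}
The theories provided by Theorem \ref{main} are in general infinitary, and their signatures may be larger than $L$. We have not determined which lattices arise from coherent theories, or from theories of presheaf type.
\end{remark}

\end{document}
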